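\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb R}
\def\la{\lambda}

\title[On the growth of self-shrinking graphs]{On the growth and rigidity of self-shrinking graphs in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elliptic proof, with better constants, of the linear growth estimate of Ding and Wang for entire self-shrinking graphs. Their main Bernstein type theorems are also derived from the maximum principle.
\end{abstract}
\maketitle

\section{Introduction}
Let $X:M^n\to\R^{n+m}$ be an immersion with mean curvature vector $H$, and write $X^T$, $X^N$ for the tangent and normal parts of $X$. One calls $M$ a \emph{self-shrinker} if
\begin{equation}\label{ss}
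H=-X^N.
\end{equation}
The dilations $\sqrt{-2t}\,M$, $t<0$, then move by mean curvature, and such solutions model the singularities of the flow.

In codimension 1, K. Ecker and G. Huisken \cite{EH} proved that an entire self-shrinking graph of polynomial growth is a hyperplane. L. Wang \cite{W} removed the growth assumption. One of her steps is a linear height bound, obtained by comparing the flow with shrinking spheres. For Lagrangian graphs, rigidity theorems were proved by R. Huang and Z. Wang \cite{HW} and by A. Chau, J.Y. Chen and Y. Yuan \cite{CCY}.

Graphs of arbitrary codimension were studied by Q. Ding and Z. Wang \cite{DW}. Let $M=\{(x,u(x));\,x\in\R^n\}$, where $u:\R^n\to\R^m$ is smooth. Its induced metric is
$$g_{ij}=\delta_{ij}+\sigma\,u_i\cdot u_j .$$
Here $\sigma=1$ in Euclidean space, and $\sigma=-1$ in pseudo-Euclidean space with index $m$, where we require $M$ to be space-like, that is, $(g_{ij})>0$. Equation \eqref{ss} becomes the system
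\begin{equation}\label{meq}
\sum_{i,j=1}^n g^{ij}u_{ij}=-u+x\cdot Du .
\end{equation}
Our main purpose is a simple proof of their growth estimate, which is \eqref{dw} below. It comes from the stronger inequality \eqref{new}.

\begin{thm}\label{growth}
Let $u$ be an entire solution of \eqref{meq} in Euclidean space, and let $r\geqq\sqrt{2n+4}$. Then
\begin{equation}\label{new}
|u(x)|^2\leqq\frac{|x|^2-n}{r^2-n}\,\max_{|y|=r}|u(y)|^2\qquad\text{for }|x|\geqq r.
\end{equation}
In particular, for every $x\in\R^n$,
\begin{equation}\label{dw}
|u(x)|^2\leqq\Big(\frac{2|x|^2}{3n}+1\Big)\Big(\sup_{|y|\leqq2\sqrt{3n}}|u(y)|^2+12n\Big).
\end{equation}
\end{thm}

The earlier proofs of linear growth known to us, \cite{W} for $m=1$ and \cite{DW} in general, are parabolic. In \cite{DW} one builds a flow for each radius, multiplies the squared height by a space-time cut-off, absorbs the resulting gradient terms, and scales back. We stay on $M$ and look at the maximum of the single function
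$$\frac{|u|^2-K(|x|^2-n)}{(|x|^2+|u|^2)^2}.$$
Since $u$ occurs in the denominator, this function tends to zero at infinity however fast $u$ grows. So no flow, cut-off or limiting argument is needed.

The ingredients are familiar. The identities of section 2 go back to T.H. Colding and W.P. Minicozzi II \cite{CM}, and M. Vieira and D. Zhou \cite{VZ} integrated them to find regions that contain no proper self-shrinker. The numerator is a time slice of a hyperboloid barrier of the kind used for the flow (see \cite{E}), and powers of $|X|$ are standard barriers at infinity. To our knowledge, their combination into \eqref{new} is new.

The other theorem stated in the introduction of \cite{DW} concerns space-like graphs.

\begin{thm}[\cite{DW}]\label{pseudo}
Let $u$ be an entire space-like solution of \eqref{meq} in pseudo-Euclidean space. If $u(0)=0$ and $\log\det(g_{ij})=o(|x|)$ as $|x|\to\infty$, then $u$ is linear.
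\end{thm}

Its original proof uses moving frames and a weighted integral estimate. H. Liu and Y.L. Xin \cite{LX} developed the integral method further, and H. Qiu and L. Sun \cite{QS} used it to weaken the decay assumption. We do not recover those refinements, but we prove Theorem \ref{pseudo} without integration. The same two lemmas also give the Euclidean Bernstein theorem of \cite{DW}.

\begin{thm}[\cite{DW}, \cite{DXY}]\label{bern}
Let $u$ be an entire solution of \eqref{meq} in Euclidean space, and let $\la_i$ be the singular values of $du$. Then $u$ is linear, provided that one of the following holds on all of $\R^n$:

\noindent (i) $\la_i\la_j\leqq1$ whenever $i\neq j$;

\noindent (ii) $\det(g_{ij})<9$;

\noindent (iii) $\sum_{i,j}u^\alpha_{qi}g^{ij}u^\beta_{jp}=\sum_{i,j}u^\beta_{qi}g^{ij}u^\alpha_{jp}$ for all $\alpha,\beta,p,q$.
\end{thm}

In \cite{DW}, case (ii) is stated for $\sup\det(g_{ij})<9$ and rests on an inequality of J. Jost, Y.L. Xin and L. Yang \cite{JXY}; for the pointwise form see \cite{DXY}. We prove the inequality that we need directly. The only result used without proof in this paper is Hopf's strong maximum principle, and Theorem \ref{growth} does not need it.

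The paper is arranged as follows. Section 2 records three identities, and section 3 proves Theorem \ref{growth}. Sections 4 and 5, which are independent of section 3, prove Theorems \ref{pseudo} and \ref{bern}.

\section{The self-shrinking system}
Repeated indices are summed. For a function $f$ on $\R^n$, put
$$Lf=g^{ij}f_{ij}-x\cdot Df,\qquad |\nabla f|^2=g^{ij}f_if_j .$$
Then $L(f^2)=2fLf+2|\nabla f|^2$, and $Lf\leqq0$ at a local maximum of $f$.

Let $X=(x,u)$. Since $H=(g^{ij}X_{ij})^N$, equation \eqref{ss} says that $g^{ij}X_{ij}+X$ is tangent to $M$. The first $n$ components of this vector are $x$, so it is tangent exactly when it equals $x_iX_i$. Thus \eqref{ss} and \eqref{meq} both mean
$$LX=-X.$$
Denote
$$z=\langle X,X\rangle=|x|^2+\sigma|u|^2 .$$
The product rule and $g^{ij}\langle X_i,X_j\rangle=n$ give
\begin{equation}\label{id}
(L+2)|u|^2=2g^{ij}u_i\cdot u_j\geqq0,\qquad Lz=2n-2z.
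\end{equation}
In Euclidean space $|\nabla z|^2=4|X^T|^2\leqq4z$, so there we also have
\begin{equation}\label{sq}
(L+2)z^2=4nz-2z^2+2|\nabla z|^2\leqq2z(2n+4-z).
\end{equation}

\section{The growth estimate in Euclidean space}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $K=(r^2-n)^{-1}\max_{|y|=r}|u(y)|^2$ and
$$w=|u|^2-K(|x|^2-n)=(1+K)|u|^2-K(z-n).$$
For $|x|>r$ we have $z>2n+4$. Hence \eqref{id} and \eqref{sq} give
\begin{equation}\label{signs}
(L+2)w\geqq0,\qquad (L+2)z^2<0\qquad\text{for }|x|>r.
\end{equation}

Suppose that $w$ is positive somewhere in $\{|x|\geqq r\}$. We have $w\leqq0$ on $|x|=r$, and $w/z^2\leqq|u|^2/z^2\leqq|x|^{-2}$ for $|x|\geqq r$. So on this set $w/z^2$ attains a maximum $\varepsilon>0$, at a point $x_0$ with $|x_0|>r$. Then $w-\varepsilon z^2$ has a local maximum equal to $0$ at $x_0$, and therefore
$$(L+2)(w-\varepsilon z^2)(x_0)\leqq0 .$$
This contradicts \eqref{signs}. Thus $w\leqq0$ for $|x|\geqq r$, which is \eqref{new}.

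Now take $r^2=12n\geqq2n+4$. Using \eqref{new} outside the ball of radius $r$, we get
$$|u(x)|^2\leqq\max\Big\{1,\frac{|x|^2}{11n}\Big\}\sup_{|y|\leqq2\sqrt{3n}}|u(y)|^2\qquad\text{for all }x\in\R^n,$$
and \eqref{dw} follows.
\end{proof}

\begin{remark}
By \eqref{new}, the quotient $\max_{|x|=r}|u|^2/(r^2-n)$ is nonincreasing for $r\geqq\sqrt{2n+4}$. In particular, $\max_{|x|=r}|u|/r$ has a finite limit as $r\to\infty$. Linear maps show that the order of growth is sharp.
\end{remark}

\section{A Bernstein type result in pseudo-Euclidean space}
The two lemmas of this section hold for both signs of $\sigma$. The first is a standard barrier argument; for self-shrinkers, compare \cite{CCY} and \cite{LXY}.

\begin{lemma}\label{liou}
Assume that $z\to+\infty$ as $|x|\to\infty$. If a smooth function $f$ satisfies $Lf\geqq0$ on $\R^n$ and $f=o(z)$ at infinity, then $f$ is constant.
\end{lemma}
\begin{proof}
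For $\varepsilon>0$, the function $f-\varepsilon z$ attains its maximum at some point $x_\varepsilon$. There, by \eqref{id},
$$0\geqq L(f-\varepsilon z)\geqq2\varepsilon(z-n).$$
So $x_\varepsilon$ lies in the compact set $\{z\leqq n\}$. Any limit point of $x_\varepsilon$ as $\varepsilon\to0$ is a global maximum point of $f$. By the strong maximum principle, $f$ is constant.
\end{proof}

The second is the formula of \cite{DW} for the volume element, with a short derivation. Denote
$$\phi=\tfrac12\log\det(g_{ij}),\qquad \Gamma_{ipq}=\sigma\,u_{ip}\cdot u_q .$$
Then $\Gamma_{ipq}=\Gamma_{piq}$, $\partial_ig_{pq}=\Gamma_{ipq}+\Gamma_{iqp}$ and $\phi_i=g^{pq}\Gamma_{ipq}$. These relations, the operator $L$ and the system \eqref{meq} keep their form under any linear change of the variable $x$, if $g$ is transformed as a tensor.

\begin{lemma}\label{vol}
At any point, in linear coordinates for which $g_{ij}=\delta_{ij}$ at that point,
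\begin{equation}\label{Lphi}
L\phi=\sigma\sum_{i,p}|u_{ip}|^2-\frac12\sum_{i,p,q}(\Gamma_{ipq}-\Gamma_{iqp})^2 .
\end{equation}
\end{lemma}
\begin{proof}
Differentiating \eqref{meq}, we get $Lu_p=2\Gamma_{piq}u_{iq}$. Hence $\sigma u_p\cdot Lu_p=2\Gamma_{ipq}\Gamma_{iqp}$. Differentiating $\phi_i=g^{pq}\Gamma_{ipq}$, we get
$$L\phi=\sigma u_p\cdot Lu_p+\sigma u_{ip}\cdot u_{ip}-(\Gamma_{ipq}+\Gamma_{iqp})\Gamma_{ipq}.$$
The two formulas together give \eqref{Lphi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
We first bound $z$ from below, as in \cite{DW}. Since $M$ is space-like, $|du(\xi)|<|\xi|$ for $\xi\neq0$. With $u(0)=0$, this gives $\kappa=\max_{|y|=1}|u(y)|<1$, and $|u(x)|\leqq\kappa+|x|-1$ for $|x|\geqq1$. So
$$z=(|x|-|u|)(|x|+|u|)\geqq(1-\kappa)|x|\qquad\text{for }|x|\geqq1 .$$
Thus $z\to+\infty$, and $\phi=o(z)$ by assumption. As $\sigma=-1$, formula \eqref{Lphi} gives $L(-\phi)\geqq0$, so $\phi$ is constant by Lemma \ref{liou}. Then \eqref{Lphi} forces $D^2u=0$, and $u$ is linear.
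\end{proof}

\section{Bernstein type results in Euclidean space}
Here $\phi\geqq0$ and $z\geqq|x|^2$, so Lemma \ref{liou} applies to every bounded $f$ with $Lf\geqq0$. After adding zero components to $u$, we may assume $m\geqq n$. At a given point, rotate $\R^n$ and $\R^m$ so that $u^\alpha_i=\la_i\delta^\alpha_i$. Set $\la_\alpha=0$ for $\alpha>n$ and
$$h^\alpha_{ij}=\frac{u^\alpha_{ij}}{\sqrt{(1+\la_\alpha^2)(1+\la_i^2)(1+\la_j^2)}} .$$
In this section all sums are written out. In the coordinates $\sqrt{1+\la_i^2}\,x_i$, we have $\Gamma_{ipq}=\la_qh^q_{ip}$ and $|u_{ip}|^2=\sum_\alpha(1+\la_\alpha^2)(h^\alpha_{ip})^2$. So Lemma \ref{vol} gives
\begin{equation}\label{Q}
L\phi=|h|^2+\sum_{i,p,q}\la_p\la_qh^p_{iq}h^q_{ip},\qquad
|\nabla\phi|^2=\sum_i\Big(\sum_p\la_ph^p_{ip}\Big)^2,
\end{equation}
where $|h|^2=\sum_{\alpha,i,j}(h^\alpha_{ij})^2$.

\begin{proof}[Proof of Theorem \ref{bern}]
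It suffices to show $h=0$, since \eqref{meq} then gives $u(0)=0$. The differential inequalities in (i) and (iii) are those of \cite{DW}.

\smallskip
\noindent(i) For $p\neq q$, the assumption gives $a^2+b^2+2\la_p\la_qab\geqq\frac12(a+b)^2$ for all real $a,b$. Hence
$$L\phi\geqq\sum_{\alpha>n}|h^\alpha|^2+\sum_{i,p}(1+\la_p^2)(h^p_{ip})^2+\frac12\sum_i\sum_{p<q}(h^p_{iq}+h^q_{ip})^2\geqq\frac1n|\nabla\phi|^2 .$$
By Lemma \ref{liou} with $f=-e^{-\phi/n}$, the function $\phi$ is constant, so all three sums vanish. Thus $h^\alpha=0$ for $\alpha>n$, and $h^p_{iq}$ is skew in $p,q$. Being also symmetric in $i,q$, it is zero.

\smallskip
\noindent(ii) We show that $Q=L\phi+9|\nabla\phi|^2$ is a positive definite form in $h$. Then Lemma \ref{liou} with $f=e^{9\phi}$ makes $\phi$ constant, so $Q=0$ and $h=0$.

For an index $l$, put $t=\la_l^2$ and $T=\sum_{j\neq l}\la_j^2$. From $(1+t)(1+T)\leqq\det(g_{ij})<9$ we get
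\begin{equation}\label{tT}
tT<4,\qquad (t-2)T<2 .
\end{equation}
Indeed, by the Cauchy inequality, $(1+t)(1+T)$ is at least $(1+\sqrt{tT})^2$, and for $t>2$ it is at least $(\sqrt3+\sqrt{(t-2)T})^2$.

As in \cite{JXY}, we split $Q$ into forms in disjoint sets of variables. The $h^\alpha_{ij}$ with $\alpha>n$ contribute only their squares. For distinct $l,j,k$, the variables $a=h^l_{jk}$, $b=h^j_{kl}$, $c=h^k_{lj}$ contribute
$$2(a^2+b^2+c^2+\la_l\la_jab+\la_l\la_kac+\la_j\la_kbc).$$
Two of $a,b,c$ have a nonnegative product, so by symmetry we may assume $bc\geqq0$. The form is then at least $(2-\sqrt{tT})(a^2+b^2+c^2)$, and $2-\sqrt{tT}>0$.

There remain, for each $l$, the variables $y_j=h^j_{jl}$ (all $j$) and $b_j=h^l_{jj}$ ($j\neq l$). Denote
$$Y=\sum_{j\neq l}y_j^2,\qquad A=\sum_{j\neq l}\la_j^2y_j^2,\qquad s=\sum_{j\neq l}\la_jy_j .$$
These variables contribute
$$Q_l=\sum_{j\neq l}(b_j+\la_l\la_jy_j)^2+2Y+(1-t)A+(1+t)y_l^2+9(\la_ly_l+s)^2 .$$
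Since $1+t<9$, the Cauchy inequality shows that the last two terms add up to at least $s^2$. Also
$2A\leqq s^2+(\sum_{j\neq l}\la_j|y_j|)^2\leqq s^2+TY$. Therefore
$$Q_l\geqq2Y+(1-t)A+\max\{0,\,2A-TY\}.$$
The right side is piecewise linear in $A\in[0,TY]$. At the nodes $A=0,\ TY/2,\ TY$ its values are
$$2Y,\qquad \big(2-\tfrac12(t-1)T\big)Y,\qquad \big(2-(t-2)T\big)Y .$$
By \eqref{tT}, $Q_l>0$ if $Y>0$. If $Y=0$, then $Q_l\geqq y_l^2+\sum_{j\neq l}b_j^2$. So $Q$ is positive definite.

\smallskip
\noindent(iii) The matrices $h^\alpha$ commute, so $\sum_ih^p_{qi}h^q_{ip}=\sum_ih^q_{qi}h^p_{ip}$. Then \eqref{Q} reads $L\phi=|h|^2+|\nabla\phi|^2$. By Lemma \ref{liou} with $f=-e^{-\phi}$, the function $\phi$ is constant, and $h=0$.
\end{proof}

\end{document}
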